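# A short proof of the classification of functionals commuting with reparametrizations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chaput, Dos Santos Ferreira and Féray proved that iterated integrals describe the algebraic functionals on $\mathbb C[T]_0$ that commute with reparametrizations. We give a short, self-contained proof. Its main step, an upper bound of $n!$ for the dimension of a space of functions on $\mathbb Z_{>0}^n$, follows by applying one identity of Newton type at a minimal point of the support. The same argument proves their conjecture on truncated polynomials. We also classify the solutions of unbounded degree, for which the original statement needs a correction.

## 1. Introduction

### 1.1. Problem statement and main result

Let $E=\mathbb C[T]_0$ be the space of complex polynomials without constant term. We call a map $\varphi:E^n\to E$ a *solution* if
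$$\varphi(f_1\circ\gamma,\dots,f_n\circ\gamma)=\varphi(f_1,\dots,f_n)\circ\gamma\qquad\text{for all } f_1,\dots,f_n,\gamma\in E.\tag{1}$$
It is *algebraic* if, for each $d$, the coefficient of $T^d$ in $\varphi(f_1,\dots,f_n)$ is a polynomial $P_d$ in finitely many coefficients of the $f_i$. It has *bounded degree* if the degrees of the $P_d$ are bounded.

Examples are given by Chen's iterated integrals [Ch], called *iterated semi-products* in [CDF]:
$$[f]=f,\qquad [f_1:\dots:f_m]=\int_0^T f_1'\cdot[f_2:\dots:f_m].$$
A *word* of length $m\ge1$ is a map $\sigma:\{1,\dots,m\}\to\{1,\dots,n\}$. To it we attach
$$\varphi_\sigma(f_1,\dots,f_n)=[f_{\sigma(1)}:\dots:f_{\sigma(m)}].$$
Our goal is a simple proof of the main theorem of [CDF], in the following form.

**Theorem 1.** *Every algebraic solution has a unique expansion $\varphi=\sum_\sigma a_\sigma\varphi_\sigma$ with $a_\sigma\in\mathbb C$, each power of $T$ receiving finitely many contributions. The expansion is finite if and only if $\varphi$ has bounded degree. In particular, the $\varphi_\sigma$ form a linear basis of the space of algebraic solutions of bounded degree.*

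**Remark 1.1.** Bounded degree is implicit in [CDF], where the proof passes to a single multihomogeneous component. Without it the basis statement fails for $n\ge2$. Proposition 4.1 shows this and determines exactly which infinite expansions occur.

### 1.2. Earlier work

In [CDF], the problem is reduced to a linear recurrence on $\mathbb Z_{>0}^n$, and the difficulty is to show that its solution space has dimension at most $n!$. That paper extends homogeneous solutions to rational points and lets difference operators degenerate to differential operators. It then combines the theory of complete intersections with a compactness argument.

The bound can also be derived from the *rational hit theorem*, conjectured by Wood [W] and proved by Dotsenko [D]. Let $W_n$ be the quotient of $z_1\cdots z_n\mathbb C[z_1,\dots,z_n]$ by the images of the operators $\sum_i z_i^{h+1}\partial_i$, $h\ge1$. The theorem gives $\dim W_n=n!$, and the lowest-degree part of a solution of the recurrence is a linear form on $W_n$.

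Dotsenko's proof uses deletion and restriction for twisted logarithmic de Rham complexes, and Vaintrob [V] has recast it geometrically. For the monomial basis of $W_n$, Dotsenko also uses a combinatorial lemma of Malyshev on linear relations with positive coefficients, reproduced in [V, Appendix B]. Our description of these works rests on the introduction of [V], and we have not compared our argument with the proof of Malyshev's lemma. Coinvariants of this kind were studied much earlier by Feigin and Fuchs [FF].

None of these results is used below.

### 1.3. Proof strategy

We keep the outer frame of [CDF], namely polarization and the reduction to a recurrence. We replace the proof of the bound by two steps.

1. The recurrence involves shifts of one coordinate at a time, and so resembles a power sum. Newton's passage to elementary symmetric functions turns it into a relation among the vertices of a unit cube (Lemma 3.3).
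2. This relation forces a point of the support closest to a suitable origin to be one of $n!$ explicit points (Proposition 3.5).

These $n!$ points correspond to the descent monomials of Garsia and Stanton [GS]. The second step adapts the straightening algorithm for those monomials, due to Allen [A] and to Adin, Brenti and Roichman [ABR]. Our contribution is to observe that straightening still works although the recurrence has variable coefficients. No commutative algebra, homology or deformation is needed.

### 1.4. Further results

Since the argument is triangular, it applies to jets as well. Write $\operatorname{maj}(\pi)$ for the sum of the $k$ such that $\pi(k)>\pi(k+1)$.

**Theorem 2.** *Replace $E$ by $E/(T^{\ell+1})$, with $\ell\ge1$. The algebraic solutions are then spanned by the $\varphi_\sigma$. The multilinear solutions form a space of dimension*
$$\#\{\pi\in\mathfrak S_n:\ n+\operatorname{maj}(\pi)\le\ell\},$$
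*which equals $n!$ exactly when $\ell\ge\binom{n+1}2$.*

The spanning statement was conjectured in [CDF] and proved there in degrees 2 and 3. The graded form of the rational hit theorem would give another route to Theorem 2.

## 2. Notations and preliminaries

For $x\in\mathbb Z^n$, put $|x|=x_1+\dots+x_n$. Let $e_1,\dots,e_n$ be the standard basis vectors, and put $e_J=\sum_{j\in J}e_j$ for $J\subseteq\{1,\dots,n\}$.

Equation (1) also makes sense for maps with values in $\widehat E=T\,\mathbb C[[T]]$. We write $\mathrm{LI}_n$ for the space of multilinear maps $E^n\to\widehat E$ satisfying (1).

Each $\varphi_\sigma$ is a solution. Indeed, by induction on $m$, both $[f_1\circ\gamma:\dots:f_m\circ\gamma]$ and $[f_1:\dots:f_m]\circ\gamma$ vanish at $0$ and have derivative $\gamma'\cdot\big(f_1'\,[f_2:\dots:f_m]\big)\circ\gamma$.

Successive integration gives
$$[T^{x_1}:\dots:T^{x_m}]=\prod_{k=1}^m\frac{x_k}{x_k+\dots+x_m}\cdot T^{x_1+\dots+x_m}.\tag{2}$$
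Hence, if $\sigma$ has length $m$, then $\varphi_\sigma$ is algebraic and homogeneous of degree $m$, and its values are divisible by $T^m$. If $\sigma\in\mathfrak S_n$, then $\varphi_\sigma\in \mathrm{LI}_n$.

## 3. The dimension of $\mathrm{LI}_n$

### 3.1. Linear independence

**Lemma 3.1.** *The $\varphi_\sigma$, where $\sigma$ ranges over all words, are linearly independent.*

*Proof.* Fix a word $\sigma$ of length $m$. For an integer $N\ge1$ and scalars $t_1,\dots,t_m$, put $x_j=N^{m-j}$ and $f_i=\sum_{j:\,\sigma(j)=i}t_jT^{x_j}$. By (2), for any word $\tau$, the coefficient of $t_1\cdots t_m$ in $\varphi_\tau(f_1,\dots,f_n)(1)$ is
$$\sum_{\pi\in\mathfrak S_m:\ \sigma\circ\pi=\tau}\ \prod_{k=1}^m\frac{x_{\pi(k)}}{x_{\pi(k)}+\dots+x_{\pi(m)}}.$$
As $N\to\infty$, the $k$-th factor tends to $1$ if $\pi(k)$ is the smallest of $\pi(k),\dots,\pi(m)$, and to $0$ otherwise. Only $\pi=\mathrm{id}$ survives, so the limit is $1$ if $\tau=\sigma$ and $0$ if not. Thus any relation $\sum_\tau a_\tau\varphi_\tau=0$ has $a_\sigma=0$. ∎

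### 3.2. Reduction to a recurrence

The next lemma is the reduction of [CDF], written in the basis $p_k=T^k/k$ ($k\ge1$) of $E$.

**Lemma 3.2.** *Each $\Phi\in\mathrm{LI}_n$ is given by $\Phi(p_{x_1},\dots,p_{x_n})=u(x)\,T^{|x|}$ for a function $u:\mathbb Z_{>0}^n\to\mathbb C$ satisfying*
$$\sum_{i=1}^n(x_i+h)\,u(x+he_i)=|x|\,u(x)\qquad(x\in\mathbb Z_{>0}^n,\ h\ge0).\tag{3}$$

*Proof.* Let $g=\Phi(p_{x_1},\dots,p_{x_n})$. Taking $\gamma=2T$ in (1) gives $g(2T)=2^{|x|}g(T)$, so $g=u(x)T^{|x|}$ for some scalar $u(x)$.

Now take $\gamma=T+\varepsilon T^{h+1}$, so that $p_k\circ\gamma=p_k+\varepsilon(k+h)p_{k+h}+O(\varepsilon^2)$. By multilinearity, both sides of (1) are polynomials in $\varepsilon$. Their coefficients of $\varepsilon\,T^{|x|+h}$ are the two sides of (3). ∎

### 3.3. A relation on unit cubes

**Lemma 3.3.** *If $u$ satisfies (3), then for all $a\in\mathbb Z_{>0}^n$ and $1\le k\le n$,*
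$$\sum_{|J|=k}\Big(\sum_{i\in J}(a_i+1)\Big)\,u(a+e_J)=\sum_{|J|=k-1}\Big(\sum_{i\notin J}a_i\Big)\,u(a+e_J).\tag{4}$$

*Proof.* Put $v_i(x)=x_iu(x)$, and consider the commuting shifts $(S_iv)(x)=v(x+e_i)$. By (3), the function $\sum_iS_i^hv_i$ does not depend on $h\ge0$. Hence $\sum_iS_i^h(S_i-1)v_i=0$ for all $h\ge 0$. Expanding $(1+zS_i)^{-1}$ as a formal series in $z$, we obtain
$$\sum_i\prod_{j\ne i}(1+zS_j)\,(S_i-1)v_i=\prod_{j}(1+zS_j)\sum_{h\ge0}(-z)^h\sum_iS_i^h(S_i-1)v_i=0.$$
The coefficient of $z^{k-1}$, evaluated at $a$, reads
$$\sum_{|J|=k-1}\ \sum_{i\notin J}\Big((a_i+1)\,u(a+e_{J\cup\{i\}})-a_i\,u(a+e_J)\Big)=0,$$
which is (4). ∎

### 3.4. Minimal points of the support

To break ties between coordinates, set
$$\bar x_i=x_i-\frac i{n+1}.$$
For $x\in\mathbb Z_{>0}^n$, the $\bar x_i$ are positive, and no two of the numbers $0,\bar x_1,\dots,\bar x_n$ differ by an integer. Call $x$ *tight* if these $n+1$ numbers, listed in increasing order, have all consecutive gaps smaller than $1$.

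**Lemma 3.4.** *There are exactly $n!$ tight points.*

*Proof.* Fix $\pi\in\mathfrak S_n$. A point $x$ is tight with $\bar x_{\pi(1)}>\dots>\bar x_{\pi(n)}$ if and only if
$$x_{\pi(n)}=1,\qquad x_{\pi(k)}-x_{\pi(k+1)}=\begin{cases}1&\text{if }\pi(k)>\pi(k+1),\\0&\text{otherwise}\end{cases}\qquad(1\le k<n).\tag{5}$$
So each $\pi$ gives exactly one point. ∎

For the point (5), the monomial $\prod_i z_i^{x_i-1}$ is the descent monomial of $\pi$, and $|x|=n+\operatorname{maj}(\pi)$.

**Proposition 3.5.** *A solution $u$ of (3) that vanishes at all tight points is zero.*

*Proof.* Suppose not, and choose $x$ with $u(x)\ne0$ minimizing
$$Q(x)=\bar x_1^{\,2}+\dots+\bar x_n^{\,2}.$$
Since $x$ is not tight, the list $0,\bar x_1,\dots,\bar x_n$ has a gap larger than $1$. Let $I\neq\emptyset$ be the set of indices $i$ with $\bar x_i$ above this gap, and put $k=|I|$ and $a=x-e_I$.

Because the gap exceeds $1$, all the $\bar a_i$ are positive, and $\bar a_i>\bar a_j$ whenever $i\in I$ and $j\notin I$. In particular, $a\in\mathbb Z_{>0}^n$. Now
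$$Q(a+e_J)=Q(a)+\sum_{j\in J}(2\bar a_j+1),$$
so among the sets with $|J|\le k$, this quantity is largest for $J=I$ and only for $J=I$.

By minimality of $x=a+e_I$, we get $u(a+e_J)=0$ for all the other such sets. Relation (4) therefore reduces to $\big(\sum_{i\in I}x_i\big)\,u(x)=0$, a contradiction. ∎

### 3.5. Conclusion

**Theorem 3.6.** *The $\varphi_\pi$, for $\pi\in\mathfrak S_n$, form a basis of $\mathrm{LI}_n$. Moreover, the map sending $\Phi$ to the values of $u$ at the tight points is an isomorphism $\mathrm{LI}_n\to\mathbb C^{n!}$.*

*Proof.* This linear map is injective by Lemma 3.2 and Proposition 3.5. By Lemma 3.1, $\mathrm{LI}_n$ contains the $n!$ independent elements $\varphi_\pi$. ∎

## 4. Algebraic solutions

### 4.1. Polarization

*Proof of Theorem 1.* Let $\varphi(F)=\sum_dP_d(F)T^d$ be an algebraic solution, where $F=(f_1,\dots,f_n)$. Let $\varphi^{(m)}:E^n\to\widehat E$ be obtained by keeping the homogeneous part of degree $m$ of each $P_d$. Then $\varphi=\sum_m\varphi^{(m)}$ coefficientwise. Taking $\gamma=0$ in (1) gives $\varphi^{(0)}=\varphi(0)=0$.

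Fix $m\ge1$. For $F_1,\dots,F_m\in E^n$, define, coefficientwise in $T$,
$$\Psi(F_1,\dots,F_m)=\frac1{m!}\,[t_1\cdots t_m]\ \varphi(t_1F_1+\dots+t_mF_m)\in\widehat E,$$
where $[t_1\cdots t_m]$ denotes extraction of a coefficient. This is the usual polarization: checking on each monomial of $P_d$ shows that $\Psi$ is multilinear and that $\Psi(F,\dots,F)=\varphi^{(m)}(F)$.

The map $g\mapsto g\circ\gamma$ is linear, and each coefficient of $g\circ\gamma$ involves finitely many coefficients of $g$. So (1) passes to $\Psi$:
$$\Psi(F_1\circ\gamma,\dots,F_m\circ\gamma)=\Psi(F_1,\dots,F_m)\circ\gamma.$$
For each word $\sigma$ of length $m$, the map $(g_1,\dots,g_m)\mapsto\Psi(g_1e_{\sigma(1)},\dots,g_me_{\sigma(m)})$ thus lies in $\mathrm{LI}_m$. By Theorem 3.6, it equals $\sum_{\pi\in\mathfrak S_m}b_{\sigma,\pi}\varphi_\pi$ for some scalars $b_{\sigma,\pi}$. Expanding $F=\sum_if_ie_i$, we find
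$$\varphi^{(m)}(F)=\sum_\sigma\Psi\big(f_{\sigma(1)}e_{\sigma(1)},\dots,f_{\sigma(m)}e_{\sigma(m)}\big)=\sum_{\sigma,\pi}b_{\sigma,\pi}\,\varphi_{\sigma\circ\pi}(F).$$
Summing over $m$ gives the expansion. Only words of length at most $d$ contribute to $T^d$.

In any such expansion, the words of length $m$ must add up to $\varphi^{(m)}$, by homogeneity. Lemma 3.1 then gives uniqueness. It also shows that the expansion is finite exactly when $\varphi^{(m)}=0$ for all large $m$, that is, when $\varphi$ has bounded degree. ∎

### 4.2. Solutions of unbounded degree

This subsection justifies Remark 1.1 and is not needed for Theorem 1.

**Proposition 4.1.** *For each $m\ge1$, let $\varphi^{(m)}$ be a linear combination of the $\varphi_\sigma$ of length $m$, and let $\varphi=\sum_m\varphi^{(m)}$.*

1. *The map $\varphi$ is an algebraic solution $E^n\to E$ if and only if, for each $F\in E^n$, only finitely many $\varphi^{(m)}(F)$ are nonzero.*
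2. *For $n\ge2$, this can happen with infinitely many $\varphi^{(m)}\neq0$.*

*Proof.* (1) Since $T^m$ divides $\varphi^{(m)}(F)$, the sum is always an algebraic map $E^n\to\widehat E$ commuting with reparametrizations. The stated condition clearly makes its values polynomials.

Conversely, assume that its values are polynomials, and fix $F$. As $\mathbb C$ is uncountable, there is an $N$ such that $\varphi(sF)=\sum_ms^m\varphi^{(m)}(F)$ has degree at most $N$ in $T$ for infinitely many $s$. For $d>N$, the coefficient of $T^d$ is then a polynomial in $s$ with infinitely many roots, so it vanishes. Hence every $\varphi^{(m)}(F)$ has degree at most $N$, and is zero for $m>N$.

(2) Let $V_D\subset E^n$ consist of the tuples of polynomials of degree at most $D$. The homogeneous polynomial functions of degree $m$ on $V_D$ form a space of dimension at most $(m+1)^{nD}$, while there are $n^m$ words of length $m$.

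We can therefore choose $m_1<m_2<\cdots$ and nontrivial combinations $\psi_D$ of the $\varphi_\sigma$ of length $m_D$ such that $\psi_D(F)(1)=0$ for all $F\in V_D$. Taking $\gamma=sT$ in (1) shows that $\psi_D$ vanishes on $V_D$. So $\sum_D\psi_D$ satisfies the condition of part (1), and each $\psi_D$ is nonzero by Lemma 3.1. ∎

## 5. The truncated case

*Proof of Theorem 2.* Let $\Omega=\{x\in\mathbb Z_{>0}^n:|x|\le\ell\}$, and let $\mathcal S_\ell$ be the space of functions on $\Omega$ that satisfy (3) whenever $|x|+h\le\ell$. The proof of Lemma 3.2 embeds the multilinear solutions on $E/(T^{\ell+1})$ into $\mathcal S_\ell$; tuples of monomials with $|x|>\ell$ are sent to $0$.

The proof of (4) for given $a$ and $k$ uses (3) only with $|x|+h\le|a|+k$. So the proof of Proposition 3.5 stays inside $\Omega$, and an element of $\mathcal S_\ell$ is determined by its values at the tight points of $\Omega$.

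By Theorem 3.6, any prescribed values at those points are attained by a linear combination of the $\varphi_\pi$, and these functionals descend to $E/(T^{\ell+1})$. Hence the $\varphi_\pi$ span the multilinear solutions, the embedding into $\mathcal S_\ell$ is onto, and the dimension is the number of tight points in $\Omega$.

The tight point attached to $\pi$ has $|x|=n+\operatorname{maj}(\pi)$, and the largest value of this quantity is $\binom{n+1}2$. This gives the dimension formula. The polarization argument of Section 4.1 applies without change and gives the statement on algebraic solutions. ∎

**Remark 5.1.** The unknown function in [CDF] is $c(x)=x_1\cdots x_n\,u(x)$. Thus the equality $\dim\mathcal S_\ell=n!$ for $\ell\ge\binom{n+1}2$ is Conjecture 5.1 of that paper, with the convention $|x|\le\ell$ used in its computations.

## References

[A] E. E. Allen, *The descent monomials and a basis for the diagonally symmetric polynomials*, J. Algebraic Combin. 3 (1994).

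[ABR] R. M. Adin, F. Brenti and Y. Roichman, *Descent representations and multivariate statistics*, Trans. Amer. Math. Soc. 357 (2005); arXiv:math/0112073.

[CDF] P.-E. Chaput, D. Dos Santos Ferreira and V. Féray, *Functionals commuting with reparametrizations*, arXiv:2611.30506.

[Ch] K.-T. Chen, *Integration of paths: a faithful representation of paths by noncommutative formal power series*, Trans. Amer. Math. Soc. 89 (1958).

[D] V. Dotsenko, *Twisted logarithmic de Rham complexes and the rational hit conjecture*, arXiv:2610.26028.

[FF] B. L. Feigin and D. B. Fuchs, *Homology of the Lie algebra of vector fields on the line*, Funct. Anal. Appl. 14 (1980).

[GS] A. M. Garsia and D. Stanton, *Group actions on Stanley–Reisner rings and invariants of permutation groups*, Adv. Math. 51 (1984).

[V] A. Vaintrob, *Elementary modifications of Q-manifolds: untwisting Dotsenko's twisted de Rham proof of the rational hit conjecture*, arXiv:2612.35135.

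[W] R. M. W. Wood, *Problems in the Steenrod algebra*, Bull. London Math. Soc. 30 (1998).
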